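\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Consensus and constrained optimization in almost linear time over arbitrarily switching networks of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long $m$ agents need to reach consensus, and to solve a constrained convex program, when links fail arbitrarily and messages are short. Existing guarantees for this setting are essentially quadratic in $m$. We show that almost linear time suffices whenever the nominal network has treewidth $m^{o(1)}$. A deterministic protocol delivers the data of every agent to every other agent in $m^{1+o(1)}$ rounds, with messages only $m^{o(1)}$ times longer than the data of one agent. Links may be directed, none needs to be reliable, and failures may be chosen by an adversary who sees everything. For symmetric failures that do not react to the agents, a second protocol computes the exact average in $O(m\log m)$ expected rounds with logarithmic messages when the treewidth is bounded. As a consequence, convex programs with private constraints and private uncertainty scenarios are solved in time almost linear in $m$ and logarithmic in the accuracy, with a probabilistic feasibility guarantee for the returned point. Nominal networks of arbitrary topology are not covered.
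\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{argellos}, Falsone, Garatti and Prandini \cite{MFGP} showed that agents with private costs, constraints and uncertainty scenarios can reach a common minimizer over a time-varying network. They left the speed of convergence open. In methods of this kind, speed is limited by the time needed to aggregate information across the network.

A single message crosses a connected time-varying network of $m$ agents in fewer than $m$ rounds. Computing an average appears much harder. Iterating doubly stochastic matrices takes order $m^2$ rounds in the worst case \cite{NOOT}, and so does flooding the $m$ values one at a time \cite{KLO}. Olshevsky and Tsitsiklis \cite{OT} proved a quadratic lower bound for smooth memoryless rules, even on a path, and asked how much additional memory can help. For a fixed undirected graph, linear time is achievable \cite{Olshevsky}. We ask whether this remains possible when the graph changes arbitrarily at every step.

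\subsection{Contributions of this work}
We give a positive answer, up to lower-order factors, when the links belong to a known nominal network of small treewidth $w$. Bounded treewidth covers rings, ladders, series-parallel and outerplanar networks, and grids of bounded width. The switching is unrestricted apart from connectivity.

\begin{enumerate}
\item Theorem \ref{thm:exchange} gives a deterministic all-to-all exchange under directed, adversarial failures. It takes $m\,(w\log m)^{O(\log\log m)}$ rounds, with the same overhead factor in the message length. A variant takes $m^{1+o(1)}$ rounds for every $w=m^{o(1)}$.
\item Theorem \ref{thm:sum} gives exact sums in $O(w^2m\log m)$ expected rounds under symmetric failures fixed in advance.
\item Theorems \ref{thm:opt} and \ref{thm:scenario} apply the first protocol to the problem of \cite{MFGP}. After finitely many rounds all agents hold the same point, which satisfies every constraint, is nearly optimal, and carries a bound on its probability of violation.
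\end{enumerate}

The first result is the main one. Network coding exchanges $m$ values in linear time, but every packet needs a header with $m$ coefficients. We apply coding recursively along a hierarchy of separators. Each part of the network acts, for the level above it, as a small set of unreliable links that carry long packets. The cost of a header is then shared over a long packet at every level but the lowest. The difficulty is to lose almost nothing in speed at each level, although parts may be connected only intermittently and senders never learn what has arrived.

These results fall short of the general question. They need the nominal network at the design stage, much as the weights in \cite{MFGP} are agreed in advance, and they do not give almost linear time on networks of large treewidth such as square grids. The constants are large and have not been optimized.

\subsection{Related work}
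For time-varying graphs, doubly stochastic averaging has quadratic complexity \cite{NOOT}, and the worst-case bounds for push-sum on directed graphs are exponential \cite{NO}; see \cite{NOR} for a survey. The optimal methods of \cite{Kovalev} scale with the condition number of the graphs, which is of order $m^2$ on a long thin network. Acceleration has been studied for slowly varying graphs \cite{Metelev,Dvinskikh}, whereas we place no limit on the rate of change.

In the dynamic network model of \cite{KLO}, no nominal graph is given and agents communicate by local broadcast. There, forwarding uncoded values needs $\Omega(m^2/\log m)$ rounds against a strongly adaptive adversary \cite{Dutta}; weaker adversaries are studied in \cite{Augustine}. The work closest to ours is that of Haeupler and Karger \cite{HK}, who use linear network coding \cite{Ho} and account for its headers. They obtain $O(m^2/\log m)$ rounds with logarithmic messages. Their bounds become almost linear with messages of about $\sqrt m$ bits, or when the graph changes only every $\sqrt m$ rounds. To our knowledge, no better bound was known for nominal networks of bounded treewidth. Table \ref{tab} summarizes the comparison.

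Several of our tools are borrowed. Tracking one linear functional at a time is Haeupler's analysis of coding \cite{Haeupler}, and the union bound over short records in Lemma \ref{lem:generic} adapts an argument of \cite{HK}. The random threshold in Theorem \ref{thm:sum} comes from the coordinated attack protocol of Varghese and Lynch \cite{VL}. The splitting of a tree in Lemma \ref{lem:pieces} is standard; see \cite{Frederickson}. Separators were used in \cite{EHK} to explore time-varying graphs whose future is known. The optimization step uses centers of gravity, as in \cite{TL}, and the scenario bound is a compression argument \cite{FW,MPL}. What is new is the recursive construction, its analysis in Lemma \ref{lem:relay}, and the resulting time bounds.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
 & Network & Rounds & Message\\ \hline\hline
\cite{Olshevsky} & fixed, undirected & $\tilde O(m)$ & $O(1)$ numbers\\ \hline
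\cite{NOOT} & switching, balanced & $\tilde O(m^2)$ & $O(1)$ numbers\\ \hline
\cite{HK} & switching, undirected & $\tilde O(m^2)$ & $O(\log m)$ bits\\ \hline
\cite{HK} & switching, undirected & $\tilde O(m)$ & $\tilde O(\sqrt m)$ bits\\ \hline
Thm. \ref{thm:exchange} & switching, directed, & $m^{1+o(1)}$ & $m^{o(1)}$ bits\\
 & $w=m^{o(1)}$ & & \\ \hline
Thm. \ref{thm:sum} & switching, undirected, & $O(m\log m)$ & $O(\log m)$ bits\\
 & $w=O(1)$ & (expected) & \\ \hline
\end{tabular}
\caption{Time to average values of $O(\log m)$ bits.}
\label{tab}
\end{table}

\subsection{Structure of the paper}
Section \ref{sec:setup} presents the model, the algorithms and the main results. Section \ref{sec:unc} treats uncertain constraints, and Section \ref{sec:ex} gives an example. The proofs of the main results are in Section \ref{sec:proofs}, and Section \ref{sec:concl} concludes. Two auxiliary lemmas are proved in the Appendix.

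\subsection*{Notation}
We write $\log$ for the base-two logarithm, $\|\cdot\|$ for the Euclidean norm and $B(x,r)$ for the closed ball with center $x$ and radius $r$. The notation $\tilde O$ hides logarithmic factors. For a set $P$ of edges, $V(P)$ is the set of their endpoints. We assume $m\ge16$.

\section{Distributed constrained convex optimization}\label{sec:setup}
\subsection{Problem set-up}
The agents $V=\{1,\ldots,m\}$ seek to solve
\begin{equation}\label{eq:P}
\min_{x\in\mathbb R^n}\ f(x)=\sum_{i=1}^m f_i(x)\quad\text{subject to } x\in\bigcap_{i=1}^m X_i,
\end{equation}
where only agent $i$ knows $f_i$ and $X_i$. Let $f^*$ be the optimal value.

We first solve a more basic problem. In an \emph{exchange}, every agent starts with a string of $\ell\ge1$ bits and must learn all $m$ strings. An exchange allows each agent to compute the exact average, or any other function of the data.

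\subsection{Structural assumptions and communication requirements}
\begin{assumption}[Nominal network]\label{ass:H}
The agents know a connected undirected graph $H=(V,E)$ of treewidth at most $w$, where $1\le w<m$, and they share a clock.
\end{assumption}

Put $M=|E|$ and $W=2(w+1)$. It is well known that $M\le mw$.

At step $k$, every agent places a message on each of its edges in $H$. Different edges may carry different messages. The message from $j$ to $i$ arrives if and only if $(j,i)$ belongs to a set $E_k$ of active directed links. The sender neither knows $E_k$ beforehand nor is told afterwards.

\begin{assumption}[Connectivity]\label{ass:conn}
There is a known $T\ge1$ such that, for every $t\ge0$, the directed graph $G_t=\big(V,\bigcup_{k=tT}^{(t+1)T-1}E_k\big)$ is strongly connected.
\end{assumption}

We call each such block of $T$ steps a \emph{round}. Agents repeat their messages throughout a round, so round $t$ delivers along all links of $G_t$. Times are given in rounds. Unlike \cite{MFGP}, we do not require any particular link to be active again within a bounded time.

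The last assumption is needed only for problem \eqref{eq:P}.

\begin{assumption}[Convexity and regularity]\label{ass:cvx}
There are known constants $D,\rho,L>0$ with the following properties. Each $X_i$ is a closed convex subset of $B(0,D)$, and $\bigcap_iX_i$ contains a ball of radius $\rho$, whose center is unknown. Each $f_i:\mathbb R^n\to\mathbb R$ is convex, and its subgradients on $B(0,D)$ have norm at most $L$.
\end{assumption}

Subtracting constants, we may assume $f_i(0)=0$.

\subsection{A recursive coding algorithm}
A \emph{piece} is a nonempty set $P\subseteq E$. Its \emph{terminals}, denoted by $\partial P$, are the agents incident both to an edge of $P$ and to an edge outside $P$. We use a hierarchy of pieces with levels $0,\ldots,J$. The pieces at each level partition $E$, the only piece at level $J$ is $E$, and every piece at level $j\ge1$ is partitioned into its \emph{children} at level $j-1$. Every piece has at most $W$ terminals. We write $U(P)$ for the union of the terminal sets of the children of $P$.

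A \emph{broadcast} is an attempt by a terminal of $P$ to send a string to all of $V(P)$, using only edges of $P$, during a prescribed interval of rounds. At level $0$ it is done by flooding. At higher levels the string is cut into blocks, which are sent by Algorithm \ref{alg:relay}.

In that algorithm, the blocks $y_1,\ldots,y_g$ are vectors over a finite field $\mathbb F$. A \emph{packet} is a pair $(h,\sum_r h_ry_r)$, and $h\in\mathbb F^g$ is its \emph{header}. The rounds of the interval $I$ are numbered from zero, and a \emph{dyadic window} is an interval $[a2^r,(a+1)2^r)\subseteq I$ with integers $a,r\ge0$. A \emph{slot} $\sigma=(P',u,I')$ consists of a child $P'$ of $P$, a terminal $u\in\partial P'$ and a dyadic window $I'$. Each slot has a vector $\xi_\sigma\in\mathbb F^g$ of coefficients, fixed at the design stage.

\begin{algorithm}[t]
\caption{Coded relay in a piece $P$ during an interval $I$}\label{alg:relay}
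\begin{algorithmic}[1]
\STATE Each agent of $V(P)$ keeps an ordered list of packets. It starts with $(e_r,y_r)$ for each block $y_r$ assigned to it, where $e_r$ is the $r$-th unit vector.
\STATE At the start of every slot $\sigma=(P',u,I')$, agent $u$ forms the combination of its listed packets whose coefficients are the first entries of $\xi_\sigma$. An empty list gives the zero packet.
\STATE During $I'$, agent $u$ broadcasts this packet in $P'$. All slots in progress run in parallel.
\STATE At the end of $I'$, each agent that has received the packet appends it if its header is outside the span of the listed headers. Simultaneous arrivals are processed in a fixed order, before new slots start.
\STATE At the end of $I$, an agent recovers $y_r$ if $e_r$ lies in the span of its headers.
\end{algorithmic}
\end{algorithm}

Windows of all lengths are needed because a sender cannot know how often a child will be connected. An exchange runs Algorithm \ref{alg:relay} level by level, moving the data of each piece to its terminals. At the top level the data reach all agents.

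Algorithm \ref{alg:opt} uses exchanges to solve \eqref{eq:P} to an accuracy $\gamma\in(0,mLD]$. Its parameters are
\begin{equation}\label{eq:nu}
\alpha=\frac{\gamma}{6mLD},\qquad \kappa=\ln\frac{2D}{\alpha\rho},\qquad \nu=\lceil3n\kappa\rceil .
\end{equation}

\begin{algorithm}[t]
\caption{Distributed optimization}\label{alg:opt}
\begin{algorithmic}[1]
\STATE $Q_0=B(0,D)$.
\FOR{$t=0,\ldots,\nu-1$}
\STATE Every agent computes the center of gravity $x_t$ of $Q_t$.
\STATE If $x_t\notin X_i$, agent $i$ reports a unit vector $v$ such that $v^\top(y-x_t)\le0$ for all $y\in X_i$, rounded to within $\alpha\rho/(4D)$.
\STATE Otherwise it reports $f_i(x_t)$ to within $\gamma/(6m)$, and a subgradient at $x_t$ to within $\gamma/(6mD)$.
\STATE The agents exchange their reports.
\STATE Let $v_t$ be the vector of the first agent that reports $x_t\notin X_i$. If there is none, let $v_t$ be the sum of the reported subgradients. Leave the loop if $v_t=0$.
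\STATE $Q_{t+1}=\{y\in Q_t: v_t^\top(y-x_t)\le0\}$.
\ENDFOR
\STATE Output the feasible iterate $\hat x$ with the least reported total cost, taking the earliest in case of a tie.
\end{algorithmic}
\end{algorithm}

\subsection{Statement of the main results}
\begin{thm}\label{thm:exchange}
There is an absolute constant $C$ with the following property. Consider Assumptions \ref{ass:H} and \ref{ass:conn}, and an integer $1\le J\le\lceil3\log\log m\rceil$. There is a deterministic protocol that completes an exchange, for every admissible sequence of graphs, within
\[
m\,(w\log m)^{CJ}
\]
rounds, using messages of at most
\[
\ell\,m^{2(3/4)^J}(w\log m)^{CJ}
\]
bits. In particular:
\begin{enumerate}
\item $m\,(w\log m)^{O(\log\log m)}$ rounds and messages of $\ell\,(w\log m)^{O(\log\log m)}$ bits suffice;
\item if $w=m^{o(1)}$, then $m^{1+o(1)}$ rounds and messages of $\ell\,m^{o(1)}$ bits suffice.
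\end{enumerate}
\end{thm}

\begin{remark}[Optimality]
A graph of treewidth $w$ has a vertex of degree at most $w$, and this agent must learn $(m-1)\ell$ bits. With $T=1$ and messages of $b$ bits, an exchange therefore needs at least $(m-1)\ell/(wb)$ rounds even if no link fails. For $w=m^{o(1)}$, Theorem \ref{thm:exchange} is thus optimal up to a factor $m^{o(1)}$ on every nominal network. On a path, computing a sum also needs $\Omega(m)$ rounds, whatever the message length.
\end{remark}

For symmetric links, randomization removes almost all of the overhead.

\begin{thm}\label{thm:sum}
Consider Assumptions \ref{ass:H} and \ref{ass:conn}. Suppose that every $G_t$ is symmetric, and that the graph sequence is arbitrary but independent of the agents' random choices. Let each agent hold an integer in $[0,2^\ell)$. There is a protocol that always ends with the exact sum known to all agents, takes $O(w^2m\log m)$ rounds in expectation, and uses messages of $O(w\ell+w^2\log m)$ bits.
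\end{thm}

\begin{thm}\label{thm:opt}
Consider Assumptions \ref{ass:H}--\ref{ass:cvx}. Algorithm \ref{alg:opt} uses at most $\nu$ exchanges, of strings of $\ell=O(n(\kappa+\log n))$ bits. All agents output the same point $\hat x$, and
\[
\hat x\in\bigcap_{i=1}^mX_i,\qquad f(\hat x)\le f^*+\gamma .
\]
In particular, for $w=m^{o(1)}$ the algorithm takes $m^{1+o(1)}n\kappa$ rounds, with messages of $\ell\,m^{o(1)}$ bits.
\end{thm}

We count communication only. Computing centers of gravity is expensive; the ellipsoid method can be used instead, at the cost of a further factor $O(n)$ in the number of exchanges.

\section{Dealing with uncertainty}\label{sec:unc}
Suppose that the constraint of agent $i$ is a closed convex set $X_i(\delta)\subseteq B(0,D)$, where $\delta$ is a common uncertain parameter with unknown distribution $\mathbb P$. As in \cite{MFGP}, agent $i$ holds a private set $S_i$ of $N_i$ scenarios and uses $X_i=\bigcap_{\delta\in S_i}X_i(\delta)$. All $N=\sum_iN_i$ scenarios are independent draws from $\mathbb P$.

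Let Assumption \ref{ass:cvx} hold for every sample, with the same constants. In step 4 of Algorithm \ref{alg:opt}, agent $i$ takes its first violated scenario $\delta$ and separates $x_t$ from $X_i(\delta)$. All selection and rounding rules are fixed in advance, and all functions are assumed measurable.

\begin{thm}\label{thm:scenario}
Let $\underline N=\min_iN_i>\nu$, fix $\beta\in(0,1)$, and put
\[
\varepsilon=\frac{\nu\ln(N+1)+\ln(1/\beta)}{\underline N-\nu}.
\]
With probability at least $1-\beta$ over the scenarios, the output of Algorithm \ref{alg:opt} satisfies
\[
\mathbb P\Big\{\delta:\ \hat x\notin\bigcap_{i=1}^mX_i(\delta)\Big\}\le\varepsilon .
\]
\end{thm}

\begin{proof}
Label each iteration by the index of the scenario that produced $v_t$, or by a blank if there is none. There are at most $(N+1)^\nu$ label sequences. The output can be recomputed from the label sequence and the values of the scenarios that it names.

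Fix a label sequence and condition on the at most $\nu$ scenarios it names. Let $x$ be the recomputed point, defined arbitrarily if the recomputation fails, and put $V_i=\mathbb P\{x\notin X_i(\delta)\}$. The point $x$ satisfies all remaining scenario constraints with probability at most
\[
\prod_{i=1}^m(1-V_i)^{N_i-\nu}\le\exp\Big(-(\underline N-\nu)\sum_{i=1}^mV_i\Big).
\]
If the joint violation probability of $x$ exceeds $\varepsilon$, then $\sum_iV_i>\varepsilon$, and this bound is below $\beta(N+1)^{-\nu}$. The true output satisfies every scenario constraint by Theorem \ref{thm:opt}. A union bound over label sequences completes the proof.
\end{proof}

The guarantee concerns the point actually returned, not a limit, and it does not require a unique minimizer. It depends on $m$ only through logarithms.

\section{Illustrative example}\label{sec:ex}
Let $H$ be a ladder with two rails of $m/2$ agents each, so that $w=2$. In every round an adversary keeps a spanning tree of its choice. Any link may stay down indefinitely, so aggregation along a precomputed tree fails. The adversary may also keep a Hamiltonian path forever, in which case Metropolis averaging takes order $m^2$ rounds.

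The pieces can be taken to be sections of the ladder, each with at most four terminals. A section may be internally disconnected for long periods, but in every round each of its agents is connected to some terminal. Theorem \ref{thm:sum} computes the exact average of $O(\log m)$-bit values in $O(m\log m)$ expected rounds if the trees are fixed in advance. If the adversary reacts to the messages, or keeps only a strongly connected set of directed links, Theorem \ref{thm:exchange} still gives $m(\log m)^{O(\log\log m)}$ rounds.

\section{Analysis and proofs of Theorems \ref{thm:exchange}--\ref{thm:opt}}\label{sec:proofs}
\subsection{Preparatory results}
\begin{lemma}\label{lem:pieces}
Let $1\le s_0\le\cdots\le s_J$ be integers with $s_J\ge M$. There is a hierarchy in which every piece $P$ at level $j$ satisfies $|P|\le s_j$ and $|\partial P|\le W$. For $j\ge1$, such a piece has at most $18s_j/s_{j-1}$ children, and it is its own only child if $|P|\le s_{j-1}$.
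\end{lemma}

We say that $a$ \emph{reaches $z$ in $P$} in round $t$ if $G_t$ contains a directed path from $a$ to $z$, possibly of length zero, that uses only edges of $P$. Three elementary facts will be used.

\begin{itemize}
\item[(F1)] We have $\partial P\subseteq U(P)$. An agent that belongs to two children of $P$ is a terminal of both. An agent of $U(P)$ is a terminal of every child to which it belongs.
\item[(F2)] If $P\ne E$ and $a\in V(P)$, then in any $W\theta$ rounds there is a terminal that $a$ reaches in $P$ in at least $\theta$ of them.
\item[(F3)] If $a$ floods a message along the edges of $P$, then $z$ has it after $2|P|$ rounds in which $a$ reaches $z$ in $P$.
\end{itemize}

Fact (F1) follows from the definitions. For (F2), note that $\partial P\ne\emptyset$ because $H$ is connected. In each round, follow a path from $a$ to $\partial P$ until it first meets $\partial P$. This initial part uses only edges of $P$, and there are at most $W$ terminals. For (F3), each such round brings the message to a new agent of $V(P)$ until $z$ has it, and $|V(P)|\le2|P|$.

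\subsubsection{Parameters for Theorem \ref{thm:exchange}}
Put $k_J=\lceil\log M\rceil$, $k_{j-1}=\lceil3k_j/4\rceil$, $s_j=2^{k_j}$ and $K_j=s_j/s_{j-1}$. Since $k_j-k_{j-1}\le k_j/4$, $k_0\le(3/4)^Jk_J+3$ and $k_J\ge4$, we have
\begin{equation}\label{eq:sizes}
K_j^3\le s_{j-1},\quad s_0\le16\,m^{2(3/4)^J},\quad s_{J-1}<M\le s_J\le2M.
\end{equation}
Take the hierarchy of Lemma \ref{lem:pieces}. By \eqref{eq:sizes}, all pieces below level $J$ differ from $E$. With $\Lambda=\lceil C_0\log^2m\rceil$, define
\begin{align*}
g_j&=18K_jW, & \lambda&=2^{18}\Lambda W^3+4(\ell+1),\\
p_j&=\lambda s_j, & b_j&=(p_0+1)\big(W(\Lambda+1)\big)^j,\\
\Gamma&=108(\Lambda+1)W(W+1), & \theta_j&=2s_j\Gamma^j .
\end{align*}
At level $j$, the number of blocks is $g_j$, the length of a broadcast string is $p_j$, and the message length is $b_j$. The number $\theta_j$ counts the connected rounds that guarantee delivery. Observe that
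\begin{equation}\label{eq:theta}
\theta_j=6(\Lambda+1)(W+1)g_j\theta_{j-1}.
\end{equation}
Since $W\le2m$, $M\le m^2$ and $J=O(\log\log m)$, the absolute constant $C_0$ can be chosen so that
\begin{equation}\label{eq:Lambda}
W\theta_J\le2^\Lambda,\qquad 2g_j(g_j+1)+1\le2^\Lambda\quad\text{for all }j .
\end{equation}

\subsubsection{Choice of coefficients}
Fix a piece $P$ at level $j\ge1$, an interval of at most $2^\Lambda$ rounds, and an assignment of the $g=g_j$ blocks to agents of $U(P)$. Let $\mathbb F$ have $2^\varphi$ elements, where $\varphi=8\Lambda g^2$. Order the slots by starting time, breaking ties in a fixed way. In an execution, let $h_\sigma$ be the header sent in slot $\sigma$, and let $Y_\sigma$ be the span of the sender's headers at the start of $\sigma$.

\begin{lemma}\label{lem:generic}
Draw the vectors $\xi_\sigma$ independently and uniformly. With probability at least $1-2^{-2\Lambda}$, the following holds simultaneously for every pattern of deliveries. If $\sigma$ is a slot, $Z$ is the span of the headers sent in at most $g$ earlier slots, and $Y_\sigma\not\subseteq Z$, then $h_\sigma\notin Z$.
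\end{lemma}

We fix such coefficients for every piece, block assignment and interval length that occurs. The protocol is then deterministic, and the adversary may know all of them.

\subsection{Algorithm analysis}
Let $\mathrm B(j)$ denote the following statement.

\smallskip\noindent
\emph{For every piece $P$ at level $j$, every $a\in\partial P$ and every interval $I$ of at most $2^\Lambda$ rounds, there is a broadcast of a $p_j$-bit string from $a$ that uses messages of at most $b_j$ bits on the edges of $P$. No agent receives a wrong string. An agent $z\in V(P)$ receives the string by the end of $I$ if $a$ reaches $z$ in $P$ in at least $\theta_j$ rounds of $I$.}
\smallskip

Flooding, with one extra bit to mark an empty message, proves $\mathrm B(0)$ by (F3). The next lemma is the core of the paper.

\begin{lemma}\label{lem:relay}
Let $j\ge1$ and assume $\mathrm B(j-1)$. Let $P$ be a piece at level $j$, and let $g=g_j$ blocks of $p_{j-1}/2$ bits each be assigned to agents $a_1,\ldots,a_g\in U(P)$, not necessarily distinct. Run Algorithm \ref{alg:relay} during an interval $I$ of at most $2^\Lambda$ rounds. Then messages have at most $b_j$ bits and no block is decoded wrongly. Moreover, $z\in V(P)$ recovers block $r$ if $a_r$ reaches $z$ in $P$ in at least $\theta_j$ rounds of $I$.
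\end{lemma}

\begin{proof}
\emph{Sizes.} After padding a block to a whole number of field elements, a packet has at most $(g+1)\varphi+p_{j-1}/2$ bits. By \eqref{eq:sizes},
\[
(g+1)\varphi\le16\Lambda g^3\le16\cdot18^3\Lambda W^3s_{j-1}\le p_{j-1}/2 .
\]
A packet therefore fits in a broadcast at level $j-1$. Each edge lies in one child, and in any round that child hosts at most $W(\Lambda+1)$ slots. Messages thus have at most $b_j$ bits. Every received packet is a true combination of the blocks, so decoding is always correct.

\emph{Informed agents.} Suppose that $z$ does not recover block $r$. Then $e_r$ is outside the final span of its headers, so some $\mu\in\mathbb F^g$ is orthogonal to that span and has $\mu_r\ne0$. Call an agent \emph{informed} if one of its headers is not orthogonal to $\mu$. An informed agent stays informed. Agent $a_r$ is informed from the start, and $z$ never is.

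Call a slot $\sigma$ \emph{wasted} if its sender is informed at its start but $h_\sigma\in\mu^\perp$. We claim that
\begin{equation}\label{eq:wasted}
\text{at most $g-1$ slots are wasted.}
\end{equation}
Consider the wasted slots in order. The span $Z$ of the headers of the previous ones lies in $\mu^\perp$, whereas $Y_\sigma$ does not. Lemma \ref{lem:generic} gives $h_\sigma\notin Z$. By induction the headers of wasted slots are linearly independent. They lie in $\mu^\perp$, which has dimension $g-1$, and \eqref{eq:wasted} follows.

\emph{Charging the rounds.} Let $\Theta$ be the number of rounds of $I$ in which $a_r$ reaches $z$ in $P$. In each of them choose a simple path from $a_r$ to $z$, and cut it into maximal runs of edges that belong to the same child. By (F1), a run in a child $P'$ starts in $\partial P'$ and ends in $\partial P'\cup\{z\}$.

The path starts at an informed agent and ends at an uninformed one. Hence some run goes from an agent $u$ that is informed at the start of the round to an agent $v$ that is not. Charge the round to the corresponding triple $(P',u,v)$. There are at most $18K_jW(W+1)=g(W+1)$ possible triples.

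\emph{Charged rounds force wasted slots.} Fix a triple that is charged $c$ times, and put $\tau=2(\Lambda+1)\theta_{j-1}$. The rounds at whose start $u$ is informed and $v$ is not form an interval $A$, which contains all the charged rounds. Inside $A$ choose $\lfloor c/\tau\rfloor$ disjoint intervals, each containing $\tau$ charged rounds.

Each of these intervals is a disjoint union of at most $2(\Lambda+1)$ dyadic windows. One such window $I'$ therefore contains at least $\theta_{j-1}$ charged rounds. In every charged round, $u$ reaches $v$ in $P'$. By $\mathrm B(j-1)$, agent $v$ receives the packet of the slot $(P',u,I')$, and $u$ was informed when it formed that packet.

Except for the last of these $\lfloor c/\tau\rfloor$ windows, $v$ is still uninformed after the window ends, so the slot was wasted. The triple thus accounts for at least $c/\tau-2$ wasted slots.

\emph{Conclusion.} A slot determines $P'$ and $u$, so it is counted for at most $W+1$ triples. Summing over the triples and using \eqref{eq:wasted},
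\[
\frac{\Theta}{\tau}-2g(W+1)\le(W+1)(g-1).
\]
Hence $\Theta<3g(W+1)\tau$, which equals $\theta_j$ by \eqref{eq:theta}. This proves the lemma.
\end{proof}

The bound \eqref{eq:wasted} is a single budget shared by all the links of the piece. For this reason the number of blocks and the number of children enter the delay as a sum rather than as a product.

\subsection{Proof of Theorem \ref{thm:exchange}}
A string of $p_j$ bits consists of $2K_j\le g_j$ blocks of $p_{j-1}/2$ bits. Pad it with zero blocks and assign all blocks to a terminal $a\in\partial P\subseteq U(P)$. Lemma \ref{lem:relay} then shows that $\mathrm B(j-1)$ implies $\mathrm B(j)$. Hence $\mathrm B(j)$ holds at every level.

The exchange has phases $j=0,\ldots,J$. Phase $j$ lasts $W\theta_j$ rounds, which is at most $2^\Lambda$ by \eqref{eq:Lambda}. All pieces of level $j$ work in parallel, on disjoint edges. We show that after phase $j<J$, for every piece $P$ at level $j$, the string of each agent of $V(P)$ is known to some terminal of $P$.

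A \emph{table} for a piece has one entry for each of its agents, holding either that agent's string or a blank. At level $j$ a table has at most $2s_j(\ell+1)\le p_j/2$ bits.

In phase $0$, the agents of each piece flood and merge their tables. The claim follows from (F2) and (F3).

In phase $j\ge1$, for every child $P'$ of $P$ and every $u\in\partial P'$, agent $u$ uses its table for $P'$ as one block. There are at most $g_j$ such blocks, and we add zero blocks as needed. By the claim for phase $j-1$, together they contain the strings of all agents of $V(P)$. The piece now runs Algorithm \ref{alg:relay}.

If $j<J$, then by (F2) each such $u$ reaches some terminal of $P$ in at least $\theta_j$ rounds. That terminal recovers the block of $u$ by Lemma \ref{lem:relay}, and the claim follows. If $j=J$, then $P=E$, and every $u$ reaches every agent in every round. All agents therefore recover all blocks, and the exchange is complete.

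The total number of rounds is
\[
\sum_{j=0}^JW\theta_j\le2W\theta_J\le8WM\Gamma^J,
\]
and messages have at most $b_J=(\lambda s_0+1)(W(\Lambda+1))^J$ bits. With $M\le mw$ and \eqref{eq:sizes}, these give the stated bounds.

For part 1, take $J=\lceil3\log\log m\rceil$, so that $m^{2(3/4)^J}\le4$. For part 2, let $J$ tend to infinity slowly enough that $J\log(w\log m)=o(\log m)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:sum}}
Use Lemma \ref{lem:pieces} with $s_j=2^j$ and $J=\lceil\log M\rceil$. Each piece has at most $36$ children, and pieces below level $J$ differ from $E$. For a piece at level $0$, which is a single edge, put $U(P)=V(P)$.

Each agent holds a \emph{share}, initially its own value. Stages $j=0,\ldots,J-1$ preserve the sum of the shares. In stage $j$, every agent in $U(P)\setminus\partial P$, for $P$ at level $j$, hands its share to a terminal of $P$. Call such an agent a \emph{mover}. All edges of a mover lie in $P$, so it is not a terminal of any piece at level $j$ and receives nothing during the stage.

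After stage $j$, only terminals of pieces at level $j$ have nonzero shares. After the last stage, the at most $36W$ agents of $U(E)$ flood their shares for $m$ rounds, and everyone adds them. It remains to implement a stage so that no share is lost or counted twice.

\emph{Counters.} Put $q=\lceil mW/s_j\rceil$. The first part of the stage lasts $R=4Ws_jq=O(w^2m)$ rounds. For each mover $a$ of $P$ and each $z\in\partial P$, the agents of $V(P)$ keep copies of a counter, initially zero. In each round they send their copies along the edges of $P$ and keep the largest value seen. Before the first round and after every round, $a$ adds one to its copy if it is even, and $z$ adds one to its copy if it is odd. The increments therefore alternate between $a$ and $z$.

Let $n_{az}$ be the number of increments made by $a$ during these $R$ rounds. Given the starting time of the stage, it depends only on the graph sequence. By (F2) and symmetry, some $z$ is connected to $a$ within $P$ in at least $4s_jq$ rounds. By (F3), each increment is answered within $2s_j$ such rounds. Hence $n_{az}\ge q$ for this $z$.

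\emph{Transfers.} Mover $a$ draws independent thresholds $t_z$, uniform on $\{1,\ldots,q\}$, one for each $z\in\partial P$. At the first moment when it makes its $t_z$-th increment for some $z$, it chooses that $z$, breaking ties by index. Such a moment exists by the previous paragraph. Agent $a$ then sets its share to zero and floods in $P$ a record containing $a$, $z$ and the amount. On first receipt, $z$ adds the amount to its own share.

The record travels in the same messages as the counter. If $a$ later increments the same counter again, then $z$ has seen the value created by the $t_z$-th increment, and so has received the record. Otherwise $t_z=n_{az}$, and $a$ marks the record as \emph{doubtful}. The thresholds are independent of the numbers $n_{az}$, so this happens with probability at most $W/q$.

\emph{Clean-up.} After the $R$ rounds, the agents perform sweeps of $m$ rounds each. In a sweep they flood, over the whole network, the doubtful record with the smallest sender index. Its recipient adds the amount unless it has already done so, and its sender removes the mark. The stage ends after a sweep that finds no record, which all agents observe. Every share is thus transferred exactly once.

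\emph{Cost.} For $j\ge1$, a piece with movers has more than $s_{j-1}$ edges. At every level there are therefore at most $2M/s_j$ pieces with movers, each with at most $36W$ of them. The expected number of doubtful records in a stage is at most
\[
\frac{2M}{s_j}\cdot36W\cdot\frac Wq\le\frac{72MW}{m}=O(w^2).
\]
A stage thus takes $O(w^2m)$ rounds in expectation, and there are $O(\log m)$ stages. An edge carries at most $36W^2$ counters of $O(\log m)$ bits and $36W$ records of $O(\ell+\log m)$ bits. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:opt}}
The prescribed rounding needs $O(\kappa+\log n)$ bits per coordinate. After each exchange all agents hold the same reports, so they compute the same iterates and the same output.

Let $x^*$ be a minimizer and $B(\bar x,\rho)$ a feasible ball, and put $y_0=(1-\alpha)x^*+\alpha\bar x$. By convexity the ball $B(y_0,\alpha\rho)$ is feasible. On this ball, $f\le f^*+2\alpha DmL=f^*+\gamma/3$. Let $\mathcal B=B(y_0,\alpha\rho/2)$.

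If $x_t$ is infeasible, the exact separating vector $v$ satisfies $v^\top(y-x_t)\le-\alpha\rho/2$ for $y\in\mathcal B$. Rounding changes the left side by at most $2D\cdot\alpha\rho/(4D)=\alpha\rho/2$. Such an iteration therefore removes no point of $\mathcal B$, and it has $v_t\ne0$.

If $x_t$ is feasible, then $v_t$ is within $\gamma/(6D)$ of a subgradient of $f$. If moreover $v_t^\top(y-x_t)\ge0$ for some $y\in\mathcal B$, then
\begin{equation}\label{eq:good}
f(x_t)\le f(y)+\gamma/3\le f^*+2\gamma/3 .
\end{equation}
This applies in particular when $v_t=0$.

Suppose that the loop is not left early. By Gr\"unbaum's theorem \cite{Grunbaum}, a halfspace whose boundary passes through the center of gravity of a convex body retains at most a fraction $1-1/e$ of its volume. Since $(1-1/e)^3<1/e$,
\[
\operatorname{vol}Q_\nu<e^{-n\kappa}\operatorname{vol}Q_0=\operatorname{vol}\mathcal B .
\]
Some iteration has therefore removed a point of $\mathcal B$. In all cases, a feasible iterate satisfies \eqref{eq:good}. Reported total costs are accurate to within $\gamma/6$, so $f(\hat x)\le f^*+\gamma$. The time bound follows from Theorem \ref{thm:exchange}. \hfill$\blacksquare$

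\section{Conclusion}\label{sec:concl}
On nominal networks of small treewidth, arbitrary link failures cost only a lower-order factor in the time needed to exchange all data with short messages. This gives exact consensus, and constrained optimization with scenario guarantees, in time almost linear in the number of agents.

Three questions remain. 1) Is almost linear time possible for arbitrary nominal networks, or even for planar ones? Our recursion loses a power of the number of terminals at each level, so a new idea is needed there. 2) Can the prior knowledge of the nominal network be removed? 3) Can the overhead in Theorem \ref{thm:exchange} be made polylogarithmic for bounded treewidth?

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:pieces}]
A graph of treewidth at most $w$ has branchwidth at most $w+1$ \cite[(5.1)]{RS}. That is, there is a tree $\mathcal T$ of maximum degree three, whose leaves are the edges of $H$, with the following property. For every edge of $\mathcal T$, at most $w+1$ agents are incident to edges of $H$ on both of its sides.

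Call a subtree a \emph{region} if at most two edges of $\mathcal T$ join it to the rest of $\mathcal T$. The leaves of $\mathcal T$ in a region form a piece. Each terminal of this piece is incident to edges of $H$ on both sides of one of those two tree edges, so there are at most $W$ terminals.

The whole tree is a region. It therefore suffices to split a region $\mathcal R$ with $p>s\ge1$ leaves into at most $18p/s$ regions, each with at most $s$ leaves, that together contain all its leaves.

Root $\mathcal R$ at a vertex that is not a leaf of $\mathcal T$. Repeatedly mark a lowest vertex whose remaining subtree has more than $s$ leaves, and set that subtree aside. This marks at least one and at most $p/s$ vertices. Also mark the at most two vertices at which $\mathcal R$ is attached to the rest of $\mathcal T$. Finally, mark all lowest common ancestors of pairs of marked vertices, which at most doubles their number. No leaf of $\mathcal T$ is marked.

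Delete the marked vertices. There remain at most $3\cdot2(p/s+2)\le18p/s$ components, each with at most $s$ leaves. A component has at most one marked neighbor above it. It has at most one below it, since the lowest common ancestor of two such neighbors would lie in the component. It has no edge leaving $\mathcal R$. Each component is therefore a region, and we discard those that contain no leaf.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Only agents of $U(P)$ send packets. There are at most $g$ of them, each list has at most $g$ packets, and there are at most $g2^{\Lambda+1}$ slots.

Fix a slot $\sigma$ and condition on the coefficients of all earlier slots. Describe a transmitted packet by a pair: its slot, and the length of the sender's list at the start of that slot. A \emph{record} consists of
\begin{itemize}
\item for every agent of $U(P)$, the pairs of the packets it appended before $\sigma$ starts, in order; and
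\item the pairs of the at most $g$ earlier slots that define $Z$.
\end{itemize}
A record has at most $g(g+1)$ entries. Allowing for blanks, each entry takes at most $1+g(g+1)2^{\Lambda+1}\le2^{2\Lambda}$ values, by \eqref{eq:Lambda}. There are thus at most $2^{2\Lambda g(g+1)}$ records.

In a record that comes from an execution, every named slot precedes $\sigma$. The packet of a named slot combines a prefix of its sender's list, and this prefix consists of initial packets and packets of still earlier slots. We consider only records with these properties. By induction on the order of the slots, such a record and the conditioned coefficients determine all the headers involved. In particular they determine $Z$ and the ordered basis of $Y_\sigma$.

For a fixed record, $h_\sigma$ is uniform on $Y_\sigma$. If $Y_\sigma\not\subseteq Z$, then $Y_\sigma\cap Z$ is a proper subspace of $Y_\sigma$, so $h_\sigma\in Z$ with probability at most $2^{-\varphi}$. A union bound over the records and the at most $2^{2\Lambda}$ slots bounds the probability of failure by
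\[
2^{2\Lambda(g(g+1)+1)-8\Lambda g^2}\le2^{-2\Lambda}. \qedhere
\]
\end{proof}

\end{document}
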